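\documentclass[12pt]{article}

\usepackage{fullpage,float,amssymb,amsmath,amsthm}
\usepackage{url}

\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cl}[1]{\left\lceil #1 \right\rceil}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotically Optimal Regular Expressions for Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Fibonacci graph has vertices $1,\ldots,n$ and edges from each $v$ to $v+1$ and $v+2$. Korenblit and Levit described its paths by a divide-and-conquer expression with $\Theta(n^2)$ letters and plus signs, and conjectured that no expression has fewer. We prove their conjecture up to a constant factor, for both measures. More generally, we show that the shortest regular expression for the walks of length $n$ between two vertices of a fixed strongly connected digraph has length $\Theta(n^{1+\lg r})$, where $r$ is the largest number of vertices covered by disjoint cycles, divided by the period.
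\end{abstract}

\section{Introduction}

An automaton can share a common piece among many words, while a regular expression may have to write that piece out many times. Deciding how much repetition is unavoidable is difficult even for very simple automata. (Our expressions use union, concatenation and star. The \emph{length} of an expression is its number of occurrences of letters, and $\lg$ is the logarithm to base $2$.) Ehrenfeucht and Zeiger~\cite{EZ} showed that the cost can be exponential in the number $s$ of states. For acyclic automata, Gruber and Johannsen~\cite{GJ} showed that the worst case is $s^{\Theta(\log s)}$.

If we fix an automaton and ask only for its words of length $n$, then divide-and-conquer gives an expression of polynomial length~\cite{EKSW}, but the right exponent is known in few cases. Ellul et al.~\cite{EKSW} proved that it is $2$ for the binary words with an even number of ones. For the $n$-bit multiples of a fixed odd number $p$, Cseresnyes and Seiwert~\cite{CS} obtained the bounds $\Omega(n^{\lg p-1})$ and $O(n^{\lg p+1})$. For the words in which each of $k$ letters occurs an even number of times, they obtained $\Omega(n^{k-2})$ and $O(n^k)$. Over a growing alphabet, Molina Lovett and Shallit~\cite{MS} proved that divide-and-conquer is exactly optimal for the language of permutations.

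The \emph{Fibonacci graph}~\cite{GP} has vertices $1,\ldots,n$ and edges $a_v=(v,v+1)$ and $b_v=(v,v+2)$. Let $\Fib_n$ be its set of paths from $1$ to $n$, each written as a word of edges. For instance,
$$\Fib_5=\{a_1a_2a_3a_4,\ a_1a_2b_3,\ a_1b_2a_4,\ b_1a_3a_4,\ b_1b_3\}.$$
Let $T(n)$ be the least length of a regular expression for $\Fib_n$. Expressions for the paths of an acyclic graph are also called \emph{factorings}~\cite{BKS}. A series-parallel graph has a factoring that mentions each edge once, and the Fibonacci graphs are a basic family for which this fails.

Listing all the paths takes exponentially many letters. Korenblit and Levit~\cite{KL03} found a recursive construction with $\Theta(n^2)$ letters and $\Theta(n^2)$ plus signs. They conjectured that it minimizes both quantities, and posed this as two open problems in~\cite{KL13}. Since every edge must appear, $T(n)\ge 2n-3$; we are not aware of an earlier superlinear bound. Is quadratic growth necessary?

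We show that it is, for letters and for plus signs. For letters we obtain
$$(n+1)^2/9\le T(n)\le 5n^2/12 .$$
Thus the conjecture holds up to a constant factor. Whether the construction is exactly optimal for every $n$ remains open. Our main result, Theorem~\ref{thm:main}, determines the order of growth for the walks in every fixed strongly connected digraph, and for every strongly connected bideterministic automaton. It also gives the optimal order for the square rhomboids of~\cite{KL12}, and closes the two gaps of order $n^2$ mentioned above.

The argument builds on the counting method for monotone formulas, which compares the size of a subexpression with the number of words it can supply. Versions of this method appear in Shamir and Snir~\cite{SS}, Hrube\v{s} and Yehudayoff~\cite{HY11}, and~\cite{MS,CS}. The new ingredient is to adapt the distribution of words to the expression, one scale at a time.

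\section{Divide-and-conquer}
\label{sec:dc}

A path from $p$ to $q$ in the Fibonacci graph either visits the middle vertex $i=\fl{(p+q)/2}$ or jumps over it. This gives the construction of Korenblit and Levit:
$$E(p,q)=E(p,i)\,E(i,q)+E(p,i-1)\,b_{i-1}\,E(i+1,q),$$
with $E(p,p)=\epsilon$ and $E(p,p+1)=a_p$. For example,
$$E(1,5)=(a_1a_2+b_1)(a_3a_4+b_3)+a_1b_2a_4 .$$
The length $F(n)$ of $E(1,n)$ satisfies $F(1)=0$, $F(2)=1$, and
\begin{equation}
F(n)=F(\cl{n/2})+F(\fl{n/2}+1)+F(\cl{n/2}-1)+F(\fl{n/2})+1 \label{eq:F}
\end{equation}
for $n>2$. Small values are as follows.
\begin{table}[H]
\centering
\begin{tabular}{|c|ccccccccc|}
\hline
$n$ & 2&3&4&5&6&7&8&9&10\\
\hline
$F(n)$ & 1&3&6&9&14&19&25&31&39\\
plus signs & 0&1&2&3&5&7&9&11&14\\
\hline
\end{tabular}
\end{table}

We now pass to the general setting. Fix a finite automaton with state set $Q$, one initial state $q_0$, and one final state $q_f$. We assume that it is strongly connected and has at least one transition. We also assume that it is \emph{bideterministic}: no two transitions with the same label leave the same state or enter the same state. This holds, in particular, if all transitions have different labels. Let $L_n$ be the set of accepted words of length $n$. All constants below may depend on the automaton.

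Let $h$ be the \emph{period}, the greatest common divisor of the cycle lengths. The states fall into classes $Q_0,\ldots,Q_{h-1}$, indexed modulo $h$, such that $q_0\in Q_0$ and every transition goes from some $Q_i$ to $Q_{i+1}$. There is an integer $c\ge1$ such that, whenever $j-i\ge c$, every state of $Q_i$ is joined to every state of $Q_j$ by a walk of length $j-i$. We consider only lengths $n\ge c$ with $q_f\in Q_n$, and call them \emph{admissible}.

Choose disjoint cycles covering as many states as possible, and define
$$r=\frac{\text{number of states covered}}{h},\qquad \gamma=1+\lg r .$$
The cycles contain equally many states from each class, so $r$ is a positive integer.

The \emph{unrolled graph} $U$ has a vertex $(t,q)$ for each integer $t\ge0$ and each $q\in Q_t$. We call $t$ the \emph{time} of this vertex. Each transition from $p\in Q_t$ to $q$ gives an edge from $(t,p)$ to $(t+1,q)$. The words of $L_n$ correspond bijectively to the paths from $(0,q_0)$ to $(n,q_f)$, which we call \emph{full paths}. Running around the chosen cycles from their $r$ states in $Q_0$ gives $r$ vertex-disjoint infinite paths in $U$. We call these the \emph{lanes}.

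\begin{lemma}
\label{lem:cut}
Let $w=2^{|Q|}$. For every $t\ge0$, some set of at most $r$ vertices of $U$, with times in $[t,t+w]$, meets every path from time $t$ to time $t+w$.
\end{lemma}
\begin{proof}
Otherwise Menger's theorem gives $r+1$ vertex-disjoint paths from time $t$ to time $t+w$. They occupy the same set of states at two times $i<j$, and then $h$ divides $j-i$. Give each transition of the automaton a flow equal to $h/(j-i)$ times its number of uses by these paths between times $i$ and $j$. This is a circulation whose values sum to $h(r+1)$. Each state is available at only $(j-i)/h$ of the times $i,\ldots,j-1$, so at most one unit passes through it.

By the integrality theorem for network flows, there is an integer circulation with at most one unit through each state and with sum at least $h(r+1)$. It consists of disjoint cycles covering at least $h(r+1)$ states, contrary to the definition of $r$.
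\end{proof}

\begin{theorem}
\label{thm:upper}
The set of full paths, and hence $L_n$, has a regular expression of length $O(n^\gamma)$.
\end{theorem}
\begin{proof}
Let $G(x)$ be the least length that suffices for the paths between any two vertices of $U$ whose times differ by at most $x+2w$. If the difference exceeds $2w$, apply Lemma~\ref{lem:cut} to a window in the middle. This writes the set of paths as a union of at most $r$ products, whose factors span at most $x/2+2w$ steps. Hence $G(x)\le 2r\,G(x/2)$, and $G(2^j)\le 2^{\gamma j}G(1)$. Replacing edges by their labels gives an expression for $L_n$.
\end{proof}

In Section~\ref{sec:opt} we derive the matching lower bound from one lemma, whose proof is postponed. Section~\ref{sec:analysis} contains the estimates needed for that lemma. Section~\ref{sec:bounds} gives the explicit bounds on $T(n)$ by a separate, elementary argument. Section~\ref{sec:revisit} proves the postponed lemma.

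\section{Optimality}
\label{sec:opt}

If $r=1$, then Theorem~\ref{thm:upper} gives length $O(n)$, which is plainly optimal. From now on, assume $r\ge2$, so that $\gamma\ge2$.

A \emph{path tree} is a binary tree in which each node $g$ has two \emph{ends}, which are vertices of $U$, and specifies a nonempty set of paths between them. A leaf specifies a single path of positive length. A \emph{union} node has two children with the same ends as itself, and specifies the union of their sets. A \emph{product} node has two children that meet at a vertex, called its \emph{cut}, and specifies the concatenation of their sets. The root specifies all full paths.

\begin{lemma}
\label{lem:tree}
If $L_n$ has a regular expression of length $l$ with $s$ plus signs, then there is a path tree with at most $\min\{l,3s+1\}$ leaves.
\end{lemma}
\begin{proof}
Eliminate all subexpressions that specify the empty set. The words of each remaining subexpression then have equal lengths. In particular, a starred subexpression specifies $\{\epsilon\}$, and we can eliminate all subexpressions that specify $\{\epsilon\}$.

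Assign ends from the top down. Suppose that every word of a product $XY$ labels a path between two given vertices. For a word $xy$, the vertex between $x$ and $y$ is determined by $x$ alone, and also by $y$ alone, because the automaton is bideterministic. It is therefore the same for all $x$ and $y$, and serves as the cut.

Finally, rebracket the products so that each maximal run of concatenated letters becomes one leaf. The whole expression and the $2s$ operands of unions are products of one or more factors, each a letter or a union. A product with $j$ union factors has at most $j+1$ runs, so there are at most $s+(2s+1)$ leaves.
\end{proof}

A full path $P$ \emph{uses} a node $g$ if the part of $P$ between the end times of $g$ is specified by $g$. For a leaf $\ell$ in the subtree of $g$, let $C(g,\ell)$ consist of the vertices of the path $\ell$ and the ends of all nodes on the branch from $g$ to $\ell$. If $P$ uses $g$, then $P$ contains $C(g,\ell)$ for some $\ell$.

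A direct counting argument would call for a random path that visits each cut with probability at most $1/r$, independently of the other cuts. Such a path need not exist. In the Fibonacci graph the two lanes are the odd and the even vertices, and for every distribution of paths,
$$\Pr[\text{visit }v]+\Pr[\text{visit }v+1]=1+\Pr[\text{take }a_v].$$
So the path cannot change lanes without some vertex having probability above $1/2$. We will steer the lane changes away from the cuts that matter.

A \emph{layout} is a family of disjoint nonempty intervals of $\{0,\ldots,n\}$, called \emph{zones}. Times outside all zones are \emph{free}. Each zone is assigned a lane and a possibly empty subinterval, its \emph{core}. We require the following:
\begin{itemize}
\item the intervals $[0,c]$ and $[n-c,n]$ are zones with empty cores;
\item the nonempty cores and the maximal intervals of free times are pairwise at distance greater than $c$.
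\end{itemize}
A layout is \emph{complete} if no time is free. A vertex is \emph{excluded} if its time lies in the core of a zone but it is not on the lane of that zone. A full path \emph{follows} the layout if it has no excluded vertex. By the choice of $c$, every layout is followed by some full path.

We say that a set $C$ of vertices \emph{meets} an interval if the time of some vertex of $C$ lies in it. For $\theta\ge1$, put
$$v_\theta(C)=\begin{cases}0,&\text{if $C$ contains an excluded vertex;}\\
\theta^{k},&\text{otherwise, where $k$ is the number of zones that $C$ meets.}\end{cases}$$
Note that $v_\theta(C\cup C')\le v_\theta(C)v_\theta(C')$. For a node $g$, put
$$W_\theta(g)=\sum_{\ell,\ell'}v_\theta\bigl(C(g,\ell)\cup C(g,\ell')\bigr),$$
where $\ell$ and $\ell'$ range independently over the leaves in the subtree of $g$. We use both $\theta=r$ and the slightly smaller value $\theta=\rho$, where
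$$\beta=\gamma-\frac1{32},\qquad \rho=2^{\beta-1},\qquad \eta=\min_{z=0,1,2,\ldots}\frac{\rho^z}{(z+1)^\beta}.$$
Here $1<\rho<r$ and $\eta>0$. Let $z(g)$ be the number of zones lying strictly between the end times of $g$.

The next lemma is proved in Section~\ref{sec:revisit}.

\begin{lemma}
\label{lem:key}
There is a constant $\delta>0$ such that the following holds for all large admissible $n$. For every path tree with fewer than $\delta n^\gamma$ leaves, there are a complete layout and a set $\cR$ of nodes such that
\begin{itemize}
\item[(a)] every full path that follows the layout uses a node of $\cR$;
\item[(b)] $W_\rho(g)<\eta^2\,(z(g)/2)^{2\beta}$ for every $g\in\cR$.
\end{itemize}
\end{lemma}

We combine it with an inequality of Kraft type. For a set $\cZ$ of zones, let $k_\cZ(C)$ be the number of its members that $C$ meets.

\begin{lemma}
\label{lem:kraft}
Suppose that $P$ uses $g$. Let $\cZ$ be a set of $z\ge0$ zones whose union is an interval lying strictly between the end times of $g$. Then
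$$\sum_{\ell\,:\,C(g,\ell)\subseteq P}\rho^{\,k_\cZ(C(g,\ell))}\ge\eta\,(z+1)^\beta .$$
\end{lemma}
\begin{proof}
We use induction on the subtree. If $g$ is a leaf, the sum is $\rho^z$, and the claim follows from the definition of $\eta$. If $g$ is a union, apply the induction hypothesis to a child used by $P$.

If $g$ is a product, then $P$ uses both children. When the time of the cut lies in no zone of $\cZ$, all of $\cZ$ lies on one side, and we apply the induction hypothesis to the child on that side. Otherwise, one zone of $\cZ$ contains this time and is met by every $C(g,\ell)$. Let $z_1$ and $z_2$ be the numbers of zones of $\cZ$ to its left and right, so that $z_1+z_2=z-1$. By induction and convexity, the sum is at least
$$\rho\eta\bigl((z_1+1)^\beta+(z_2+1)^\beta\bigr)\ge\rho\eta\,2^{1-\beta}(z+1)^\beta=\eta\,(z+1)^\beta,$$
as claimed.
\end{proof}

\begin{theorem}
\label{thm:main}
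For a fixed strongly connected bideterministic automaton and admissible $n$, the shortest regular expression for $L_n$ has length $\Theta(n^{1+\lg r})$. If $r\ge2$, then the least number of plus signs in a regular expression for $L_n$ is also $\Theta(n^{1+\lg r})$.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, since after eliminating $\emptyset$ and $\epsilon$ there are fewer plus signs than letters. By Lemma~\ref{lem:tree}, it remains to show that for $r\ge2$ and large $n$, every path tree has at least $\delta n^\gamma$ leaves.

Suppose not, and take the layout and the set $\cR$ from Lemma~\ref{lem:key}. Some full path $P$ follows the layout, and it uses a node $g\in\cR$. Since the layout is complete, we can split the $z(g)$ zones inside $g$ into two consecutive groups $\cZ$ and $\cZ'$, each with at least $\fl{z(g)/2}$ members and each covering an interval. If $P$ contains both $C(g,\ell)$ and $C(g,\ell')$, then neither set has an excluded vertex, and so
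$$v_\rho\bigl(C(g,\ell)\cup C(g,\ell')\bigr)\ge\rho^{\,k_\cZ(C(g,\ell))}\rho^{\,k_{\cZ'}(C(g,\ell'))}.$$
Summing and applying Lemma~\ref{lem:kraft} twice gives $W_\rho(g)\ge\eta^2(z(g)/2)^{2\beta}$. This contradicts Lemma~\ref{lem:key}(b).
\end{proof}

The \emph{square rhomboid} of size $n$~\cite{KL12} consists of three directed paths $x_1\cdots x_n$, $y_1\cdots y_{n-1}$ and $z_1\cdots z_{n-1}$, together with the edges $x_i\to y_i\to x_{i+1}$ and $x_i\to z_i\to x_{i+1}$.

\begin{corollary}
\label{cor:apps}
For each of the following languages, with all parameters other than $n$ fixed, the least length and the least number of plus signs of a regular expression both have the stated order.
\begin{itemize}
\item[(a)] The language $\Fib_n$: $\Theta(n^2)$. More generally, the paths from $1$ to $n$ with steps of sizes $1,\ldots,k$, where $k\ge2$: $\Theta(n^{1+\lg k})$.
\item[(b)] The paths from $x_1$ to $x_n$ in the square rhomboid: $\Theta(n^{\lg 6})$.
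\item[(c)] The words in $\{0,1\}^n$ that represent multiples of an odd number $p\ge3$: $\Theta(n^{1+\lg p})$.
\item[(d)] The words of even length $n$ over $k\ge2$ letters in which every letter occurs an even number of times: $\Theta(n^k)$.
\item[(e)] The Dyck words of even length $n$ and height at most $d$, where $d\ge3$: $\Theta(n^{1+\lg\cl{d/2}})$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), take cycles of lengths $1,\ldots,k$ that share one state, which is initial and final. Then $h=1$ and $r=k$. For (b), take states $x,y,z,x',y',z'$, with $x$ initial and final, and transitions in both directions along $xy$, $xz$, $xx'$, $yy'$ and $zz'$. Then $h=2$, and three disjoint cycles cover all states, so $r=3$. In both cases, give the transitions distinct labels. After subdividing edges, the paths in question become the full paths of $U$. Expressions are converted in one direction by substituting words for letters, and in the other by erasing the extra edges. Neither operation adds plus signs, and the length grows by at most a constant factor.

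For (c), the states are the residues modulo $p$, and the digit $a$ sends $q$ to $2q+a$. Each digit permutes the states and there is a loop at $0$, so $r=p$. For (d), the automaton is the $k$-dimensional cube, with $h=2$ and $r=2^{k-1}$. For (e), it is a two-way path on $d+1$ states, with $h=2$ and $r=\cl{d/2}$.
\end{proof}

\begin{remark}
Allowing the edges of an acyclic graph to commute does not reduce the length of its factorings; compare the ordered formulas of~\cite{HY09}. Indeed, consider a formula in $+$ and $\times$ whose monomials are exactly the source-to-sink paths. All monomials of a gate are completed to paths by one common monomial. They therefore consist of maximal subpaths with the same list of endpoints. Working upward, we build one regular expression for each subpath in this list: at a sum we take unions entry by entry, and at a product we concatenate adjoining entries. Each expression specifies only paths with the correct endpoints, and includes all those that occur in the monomials of the gate. At the root we obtain a regular expression for all the paths, with one letter for each leaf of the formula.
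\end{remark}

\section{Analysis}
\label{sec:analysis}

We need two ways of adding zones at random. In both, $v'_\theta$ denotes the value of $v_\theta$ in the enlarged layout. The first adds one zone at a prescribed place, at a small cost.

\begin{lemma}
\label{lem:one}
Let $u$ be a free time of a layout, and let $D\ge c$ be an integer. We can add a random zone that contains $u$ and has at most $4D$ times, so that every set $C$ of vertices satisfies
$$\Ex\,v'_r(C)\le(1+2cr/D)\,v_r(C).$$
\end{lemma}
\begin{proof}
Let $Y$ be the maximal free interval containing $u$. Choose $i,j\in\{0,\ldots,D-1\}$ and a lane, uniformly and independently. Take the zone $Y\cap[u-i-c,u+j+c]$, with core $Y\cap[u-i,u+j]$. The result is again a layout.

Fix $i$ and $j$. If $C$ misses the zone, its value is unchanged. If $C$ meets the core, then it escapes exclusion with probability at most $1/r$, because the lanes are disjoint. Its value is then multiplied by $r$, so its expected value does not increase. In the remaining case, $C$ meets the zone but not the core, and its value is multiplied by $r$.

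In this last case, either the first time of $C$ after $u$ lies in $(u+j,u+j+c]$, or the last time of $C$ before $u$ lies in $[u-i-c,u-i)$. Each event has probability at most $c/D$.
\end{proof}

The second fills all the free times with short zones. Its cost is the change from $r$ to $\rho$. Fix an integer $B\ge c$ so large that
\begin{equation}
(\rho/r)^{1/2}\Bigl(1+\frac{rc}{B-c+1}\Bigr)\le1. \label{eq:B}
\end{equation}

\begin{lemma}
\label{lem:fill}
Every layout can be completed at random, using zones of at most $4B$ times each, so that every set $C$ of vertices satisfies $\Ex\,v'_\rho(C)\le v_r(C)$.
\end{lemma}
\begin{proof}
A maximal free interval with fewer than $B$ times becomes one zone, equal to its core. Divide each of the other maximal free intervals into \emph{cells} of between $B$ and $2B$ consecutive times. In each cell choose a \emph{gap} of $c$ consecutive times, uniformly and independently. Break the free interval immediately after every gap. The nonempty pieces are the new zones, and the core of each is its part outside the gaps. Each of these zones meets at most two cells. Give all the new zones independent uniform lanes.

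Consider the zones formed from cells. Suppose that $C$ meets $k$ of them, and that it misses the cores of $k'$ of these $k$. Averaging over the lanes, with the gaps fixed, we see that the expected value of $v'_\rho(C)$ is at most
$$v_r(C)\,(\rho/r)^{k}\,r^{k'} .$$
Here we used $v_\rho(C)\le v_r(C)$ for the old zones, and the fact that a zone equal to its core contributes an expected factor of at most $1$.

Let $K$ be the number of cells that $C$ meets. Then $k\ge K/2$. If $C$ meets a zone only in its gap, then this gap contains the earliest time of $C$ in the cell of the gap. For each of the $K$ cells, that event has probability at most $c/(B-c+1)$, and the events are independent. Hence
$$\Ex\,v'_\rho(C)\le v_r(C)\,(\rho/r)^{K/2}\Bigl(1+\frac{rc}{B-c+1}\Bigr)^{K}\le v_r(C),$$
by \eqref{eq:B}.
\end{proof}

We also need to pass from a product to one of its factors. Let $f(g)$ be the number of free times between the end times of $g$, and define the weighted size
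$$\|g\|=\sum_\ell v_r(C(g,\ell)),$$
where $\ell$ ranges over the leaves in the subtree of $g$. This is a nonnegative integer. If it is $0$, then no path that follows the layout uses $g$.

\begin{lemma}
\label{lem:descend}
Let $g$ be a product with $\|g\|>0$ and $f(g)>0$. Suppose that the times of its ends and its cut lie in zones. Then $g$ has a child $g'$ such that
$$f(g')\ge\frac{f(g)}4,\qquad \|g'\|\le\|g\|,\qquad \frac{\|g'\|}{f(g')^\gamma}\le\frac{\|g\|}{f(g)^\gamma}.$$
If the zone of the cut contains neither end time, then also $\|g'\|\le\|g\|/2$.
\end{lemma}
\begin{proof}
The ends and the cut belong to every $C(g,\ell)$, so none of them is excluded. Let $g_1,g_2$ be the children, and write $f=f(g)$ and $f_i=f(g_i)$. Then $f=f_1+f_2$. If the cut shares a zone with an end, then the child on the other side has $f_i=f$ and $\|g_i\|\le\|g\|$, and we choose it.

Otherwise, for a leaf $\ell$ below $g_i$, the set $C(g,\ell)$ meets exactly one more zone than $C(g_i,\ell)$. Thus $\|g\|=r(\|g_1\|+\|g_2\|)$, and both children have $\|g_i\|\le\|g\|/2$. If some $f_i\ge3f/4$, then
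$$rf_i^\gamma\ge\tfrac12(3/2)^\gamma f^\gamma\ge f^\gamma,$$
and we choose $g_i$. If not, both $f_i$ exceed $f/4$. By convexity, $f_1^\gamma+f_2^\gamma\ge f^\gamma/r$, and hence
$$\min_{i=1,2}\frac{\|g_i\|}{f_i^\gamma}\le\frac{\|g_1\|+\|g_2\|}{f_1^\gamma+f_2^\gamma}\le\frac{\|g\|}{f^\gamma}.$$
We choose a child attaining the minimum.
\end{proof}

\section{Bounds on $T(n)$}
\label{sec:bounds}

The constant supplied by Theorem~\ref{thm:main} is very small. For the Fibonacci graph, a direct argument shows that the construction of Korenblit and Levit has length within a factor $15/4$ of the optimum.

\begin{theorem}
\label{thm:fib}
For all $n\ge2$ we have
$$\frac{(n+1)^2}9\le T(n)\le F(n)\le\frac{5n^2-8}{12}.$$
\end{theorem}
\begin{proof}
The last inequality holds for $n=2,3,4$. For $n\ge5$, the four arguments in \eqref{eq:F} are at least $2$, and their squares sum to at most $n^2+2$. By induction, $F(n)\le(5(n^2+2)-32)/12+1=(5n^2-10)/12$.

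For the lower bound we again use induction. If $2\le n\le14$, then $T(n)\ge2n-3\ge(n+1)^2/9$. Let $n\ge15$. As in Lemma~\ref{lem:tree}, a shortest expression can be written as $E_1+\cdots+E_k$, where each $E_j$ is a product with a cut strictly between $1$ and $n$. Write $|E_j|$ for the length of $E_j$. Assume that $E_1$ is longest, and let $v$ be its cut.

The paths that avoid $v$ are the words $\pi\,b_{v-1}\,\sigma$, where $\pi$ is any path from $1$ to $v-1$ and $\sigma$ is any path from $v+1$ to $n$. None of them is specified by $E_1$. Let $x_j$ be the number of occurrences in $E_j$ of edges within $\{1,\ldots,v-1\}$, and let $y_j$ be the corresponding number for $\{v+1,\ldots,n\}$. In $E_j$, replace the edges at $v$ by $\emptyset$, and all other edges not within $\{1,\ldots,v-1\}$ by $\epsilon$. This gives an expression of length $x_j$ for the left parts $\pi$ of the paths of $E_j$ that avoid $v$. Similarly, their right parts $\sigma$ have an expression of length $y_j$.

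If $v=2$, then the expressions for the right parts of $E_2,\ldots,E_k$ together specify all paths from $3$ to $n$. Every word of $E_1$ has at least $(n-1)/2$ letters, so
$$T(n)\ge T(n-2)+\frac{n-1}2\ge\frac{(n-1)^2}9+\frac{4n}9=\frac{(n+1)^2}9 .$$
The case $v=n-1$ is symmetric.

Now let $3\le v\le n-2$, and put $X=v/3$ and $Y=(n-v+1)/3$. By induction, $T(v-1)\ge X^2$ and $T(n-v)\ge Y^2$. Let $I$ be the set of indices $j$ for which $E_j$ specifies a path avoiding $v$. Then $1\notin I$, and $x_j,y_j>0$ for $j\in I$. For every $J\subseteq I$,
\begin{equation}
\sum_{j\in J}x_j\ge X^2\qquad\text{or}\qquad\sum_{j\in I\setminus J}y_j\ge Y^2. \label{eq:either}
\end{equation}
Otherwise some $\pi$ is not a left part for any $j\in J$, and some $\sigma$ is not a right part for any $j\in I\setminus J$. The path $\pi\,b_{v-1}\,\sigma$ would then be missing.

Renumber $I$ so that the ratios $x_j/y_j$ are nondecreasing. Let $i\in I$ be least with $\sum_{j\le i}x_j\ge X^2$, where sums are over $I$. It exists by \eqref{eq:either} with $J=I$. Applying \eqref{eq:either} to the indices below $i$ gives $\sum_{j\ge i}y_j\ge Y^2$. With $\kappa=x_i/y_i$, we obtain
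$$\sum_{j\le i}(x_j+y_j)+\sum_{j\ge i}(x_j+y_j)\ge X^2(1+1/\kappa)+Y^2(1+\kappa)\ge(X+Y)^2=\frac{(n+1)^2}9 .$$
The left side counts the index $i$ twice and omits the index $1$. Since $x_j+y_j\le|E_j|$ and $|E_i|\le|E_1|$, it is at most $T(n)$.
\end{proof}

\section{Optimality revisited}
\label{sec:revisit}

It remains to construct the layout of Lemma~\ref{lem:key}. We move down the tree and place zones around the cuts of nodes of large weighted size. Nodes of small weighted size are set aside and form the set $\cR$. The random choices are fixed one at a time with the help of a potential, in the manner of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Choose a constant $m_0\ge\max\{2^{40},c^2,4c+2\}$ so large that every real $m\ge m_0$ satisfies
\begin{gather}
\lambda(m):=\Bigl(1+\frac{2cr}{\sqrt m}\Bigr)\Bigl(1-\frac{128}{\sqrt m}\Bigr)^{-\gamma}\le1+\frac14m^{-1/4}, \label{eq:m1}\\
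\prod_{j\ge0}\bigl(1+(2^jm)^{-1/8}\bigr)\le2, \label{eq:m2}\\
m^{-1/16}\le\eta^2(32B)^{-2\beta}. \label{eq:m3}
\end{gather}
Put $\delta=1/(2^{\gamma+1}r^2m_0^\gamma)$. Let $n\ge m_0$ be admissible, and take a path tree with fewer than $\delta n^\gamma$ leaves.

We maintain a layout, a set of \emph{active} nodes, and a set $\cR$ of \emph{retired} nodes. The end times of all these nodes lie in zones, and every full path that follows the layout uses at least one of them. At first, the only zones are $[0,c]$ and $[n-c,n]$, the root is the only active node, and $\cR$ is empty.

There is one phase for each of the numbers $m=n,n/2,n/4,\ldots$ that is at least $m_0$. In phase $m$, as long as some active node $g$ has $f(g)>m/2$, we apply to it the first of the following rules that fits.
\begin{enumerate}
\item If $g$ is a leaf, or if $\|g\|<m^{\gamma-1/8}$, retire $g$ and record $m(g)=m$.
\item If $g$ is a union, replace it by its two children.
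\item Otherwise $g$ is a product. If the time of its cut is free, add a zone there by Lemma~\ref{lem:one}, with $D=\cl{\sqrt m}$ and with an outcome chosen below. Then discard $g$ if $\|g\|=0$, and otherwise replace it by the child from Lemma~\ref{lem:descend}.
\end{enumerate}
These rules preserve the two properties above. Each removes an active node or moves down the tree, so every phase terminates.

Define the following potentials, always evaluated in the current layout:
\begin{align*}
\Phi&=\sum_{g\text{ active}}\frac{\|g\|}{f(g)^\gamma}+\sum_{g\in\cR}m(g)^{1/8-2\gamma}\,W_r(g),\\
\Phi_m&=\Phi+m^{-\gamma-1/8}\sum_{g\text{ active}}\|g\|.
\end{align*}
We claim that if phase $m$ starts with $\Phi_m\le1$, and with $m/8\le f(g)\le m$ for all active $g$, then it can be carried out so that
\begin{itemize}
\item[(i)] $\Phi_m$ never increases, and falls by at least $\frac14m^{-1/4}$ at each step that adds a zone;
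\item[(ii)] the zones added during the phase contain at most $m/32$ times in total;
\item[(iii)] every active node has $m/16\le f(g)\le m$ throughout the phase.
\end{itemize}
We prove these together, by induction on the steps of the phase.

Consider (i). In rule 1, a leaf has $W_r(g)=\|g\|$, and any other node retired has $W_r(g)\le\|g\|^2\le m^{\gamma-1/8}\|g\|$. In both cases the new term of $\Phi$ is at most $\|g\|/m^\gamma$, which is at most the term it replaces. Rule 2 changes neither potential, since the children have the same ends as $g$ and their weighted sizes sum to $\|g\|$. If rule 3 adds no zone, then $\Phi_m$ does not increase, by Lemma~\ref{lem:descend}.

Suppose that rule 3 adds a zone. It has at most $8\sqrt m$ times, so by (iii) every active node keeps at least a fraction $1-128/\sqrt m$ of its free times. By Lemma~\ref{lem:one}, the expected value of each term of $\Phi_m$ grows by a factor of at most $\lambda(m)$. The new zone contains neither end time of $g$. Discarding or replacing $g$ therefore does not increase its term in $\Phi$, and at least halves its term in $\Phi_m-\Phi$. Before the step, the latter term was at least $m^{-1/4}$, because rule 1 did not apply. So the expected potential after the step is at most
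$$\lambda(m)\Bigl(\Phi_m-\frac12m^{-1/4}\Bigr)\le\Phi_m-\frac14m^{-1/4},$$
by \eqref{eq:m1} and $\Phi_m\le1$. We choose an outcome that does at least this well. This proves (i).

Since $\Phi_m\ge0$, at most $4m^{1/4}$ zones have been added in the phase. They contain at most $32m^{3/4}\le m/32$ times, which proves (ii). A node made active during the phase has, at that moment,
$$f(g)\ge\frac{m/2-8\sqrt m}{4}\ge\frac{3m}{32}.$$
The nodes active at the start satisfy the same final bound. By (ii), each loses at most $m/32$ free times afterward. Also, $f$ cannot increase when we add a zone or pass to a child. This proves (iii), and the claim.

At the end of phase $m$, every active node has $m/16\le f(g)\le m/2$, as the next phase requires. At the start of phase $m$ we have $\Phi_m\le(1+m^{-1/8})\Phi$, because $f(g)\le m$ for active $g$. Thus the phase multiplies $\Phi$ by at most $1+m^{-1/8}$. Initially the root has $f=n-2c-1\in[n/2,n]$, and its weighted size is $r^2$ times the number of leaves. So initially $\Phi<2^\gamma r^2\delta=m_0^{-\gamma}/2$. By \eqref{eq:m2}, every phase starts with $\Phi_m<m_0^{-\gamma}\le1$. The claim therefore applies to all phases, and at the end $\Phi<m_0^{-\gamma}$.

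The last phase has $m<2m_0$, so each node that is still active has $f(g)<m_0$. It follows that $\|g\|\le\Phi f(g)^\gamma<1$, and hence $\|g\|=0$. No path following the layout uses such a node. Thus (a) holds, and continues to hold when we add more zones.

Finally, complete the layout by Lemma~\ref{lem:fill}. The expected value of
$$\sum_{g\in\cR}m(g)^{1/8-2\gamma}\,W_\rho(g)$$
in the completed layout is at most the value of $\Phi$ before completion, which is less than $1$. Fix a completion for which this sum is less than $1$.

Let $g\in\cR$ and $m=m(g)$. When it was retired, $g$ had more than $m/2$ free times. By (ii), it lost at most $m/32+m/64+\cdots\le m/16$ of them during the phases. The completion covers the remaining times, of which there are more than $m/4$, by zones of at most $4B$ times. These zones lie strictly between the end times of $g$, because those end times were already in zones. Hence $z(g)\ge m/(16B)$, and \eqref{eq:m3} gives
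$$W_\rho(g)<m^{2\gamma-1/8}=m^{2\beta-1/16}\le\eta^2\Bigl(\frac m{32B}\Bigr)^{2\beta}\le\eta^2\Bigl(\frac{z(g)}2\Bigr)^{2\beta}.$$
This is (b).
\end{proof}

\end{document}
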